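\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Sy}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\varepsilon}
\newcommand{\tow}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \underline{#2}.\ }

\begin{document}

\title[Non-monotone implicit constitutive equations]{Existence without monotonicity for nonlinear problems with implicit constitutive equations}
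\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar parabolic and elliptic equations in divergence form whose flux is tied to the gradient of the unknown by an implicit relation. We prove that monotonicity of the relation is not needed for existence. If the relation is closed, $p$-coercive and satisfies the usual maximality condition, then for arbitrary data there is a weak solution in the energy class that obeys the relation almost everywhere. In particular, the equations $\partial_tu-\diver\sigma(\nabla u)=f$ and $-\diver\sigma(\nabla u)=f$ are solvable for every continuous $p$-coercive field $\sigma$ of growth $p-1$. For the parabolic problem, monotonicity turns out to be equivalent to uniqueness for all data. We also obtain global weak solutions for three-dimensional flows of incompressible fluids with an S-shaped relation between stress and shear rate.
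\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain whose boundary is divided into a Dirichlet part $\Gamma_D$ and a Neumann part $\Gamma_N$, and let $Q:=(0,T)\times\Omega$. A diffusion process in $\Omega$ is governed by a balance law and a constitutive equation:
\begin{equation}\label{problem}
\begin{gathered}
\text{Given $u_0$ and $f$, find $u:Q\to\R$ and $j:Q\to\R^d$ such that}\\
\begin{aligned}
\partial_tu-\diver j&=f&&\text{in }Q,\\
g(j,\nabla u)&=0&&\text{in }Q,\\
u&=0&&\text{on }(0,T)\times\Gamma_D,\\
j\cdot n&=0&&\text{on }(0,T)\times\Gamma_N,\\
u(0,\cdot)&=u_0&&\text{in }\Omega.
\end{aligned}
\end{gathered}
\end{equation}
Here $g:\R^d\times\R^d\to\R^d$. Bul\'i\v cek, M\'alek and Maringov\'a \cite{BMM} solved \eqref{problem}, and the corresponding systems, for arbitrary data under four conditions. Their condition (g1) asks that $g$ be Lipschitz continuous and vanish at the origin. Their condition (g2) consists of sign conditions on the derivatives of $g$, which make the null set of $g$ monotone. With $p\in(1,\infty)$ and $p'=p/(p-1)$, the other two are:
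\begin{itemize}
\item[(g3)] either $\liminf_{|j|\to\infty}g(j,\xi)\cdot j>0$ for all $\xi$, or $\limsup_{|\xi|\to\infty}g(j,\xi)\cdot\xi<0$ for all $j$;
\item[(g4)] there are $c_1,c_2>0$ such that $j\cdot\xi\ge c_1(|j|^{p'}+|\xi|^p)-c_2$ whenever $g(j,\xi)=0$.
\end{itemize}

The a priori estimates follow from (g4) alone. Monotonicity serves to identify weak limits, as it has since the work of Minty \cite{Mi} and of Leray and Lions \cite{LL}. Without it, approximate solutions may oscillate, and their weak limit need not satisfy the constitutive equation. Non-monotone relations nevertheless occur in applications, for instance in phase transitions and in the rheology of complex fluids \cite{LR,JMPT}. Their analysis is posed as an open problem in \cite[Section 2, comment (v)]{BMM}. Already the explicit case $j=\sigma(\nabla u)$ with
\begin{equation}\label{sigma}
\sigma\in C(\R^d;\R^d),\qquad \sigma(\xi)\cdot\xi\ge c|\xi|^p-C,\qquad|\sigma(\xi)|\le C(1+|\xi|^{p-1})\qquad(c,C>0)
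\end{equation}
includes forward-backward equations, and fluxes with neither a potential nor any symmetry.

The purpose of this paper is to settle the existence question for \eqref{problem}. Informally, the main result is the following:
\begin{center}
\emph{If $g$ is continuous and satisfies {\rm(g3)} and {\rm(g4)},\\ then \eqref{problem} has a weak solution for all $\Omega$, $T$, $p$, $u_0$ and $f$.}
\end{center}
Thus (g2) can be removed and nothing has to replace it. The notion of solution is that of the monotone theory; no Young measures or defect terms appear.

Section \ref{s:main} contains the precise statements and a comparison with earlier work. In Section \ref{s:geo} we study certain sets, called envelopes, which contain the null set of $g$ and are filled by maximal monotone graphs. In Section \ref{s:app} we approximate the null set by pieces of finitely many such graphs. Existence is proved in Section \ref{s:proof}, uniqueness is characterized in Section \ref{s:uniq}, and three-dimensional fluids are treated in Section \ref{s:fluid}. Appendix \ref{a:ex} gives examples, and Appendix \ref{a:mon} recalls the solvability of the auxiliary monotone problems.

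\section{Main results}\label{s:main}

Let $V_p:=\{u\in W^{1,p}(\Omega)\cap L^2(\Omega);\ u=0\text{ on }\Gamma_D\}$, normed by $\|\nabla u\|_p+\|u\|_2$. Then $V_p\hookrightarrow L^2(\Omega)\hookrightarrow V_p^*$ is a Gelfand triple. For $X=(j,\xi)\in\R^{2d}$ and $E\subset\R^{2d}$ we set
\[
q(X):=j\cdot\xi,\qquad E^\circ:=\{X\in\R^{2d};\ q(X-Y)\ge0\text{ for all }Y\in E\}.
\]
In this notation, the conditions that define a maximal monotone $p$-coercive graph $\A$ in \cite{BMM} read:
\begin{itemize}
\item[(A1)] $0\in\A$;
\item[(A2)] $\A\subset\A^\circ$ (monotonicity);
\item[(A3)] $\A^\circ\subset\A$ (maximality);
\item[(A4)] there are $c_1,c_2>0$ such that $j\cdot\xi\ge c_1(|j|^{p'}+|\xi|^p)-c_2$ on $\A$ ($p$-coercivity).
\end{itemize}
We keep only the last two.

\begin{theorem}\label{T1}
Let $p\in(1,\infty)$ and let $\A\subset\R^{2d}$ be a closed set satisfying {\rm(A3)} and {\rm(A4)}. For every $u_0\in L^2(\Omega)$ and $f\in L^{p'}(0,T;V_p^*)$ there is a couple $(u,j)$ such that
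\begin{gather}
u\in L^p(0,T;V_p)\cap C([0,T];L^2(\Omega)),\quad \partial_tu\in L^{p'}(0,T;V_p^*),\quad j\in L^{p'}(Q;\R^d),\label{class}\\
\langle\partial_tu,\varphi\rangle+\int_\Omega j\cdot\nabla\varphi\,dx=\langle f,\varphi\rangle\quad\text{for a.a. $t$ and all }\varphi\in V_p,\qquad u(0)=u_0,\label{weak}\\
(j,\nabla u)\in\A\quad\text{a.e. in }Q.\label{incl}
\end{gather}
The hypotheses on $\A$ hold for the null set of every continuous $g$ satisfying {\rm(g3)} and {\rm(g4)}. In particular, they hold for the relation $j=\sigma(\xi)$ whenever $\sigma$ satisfies \eqref{sigma}.
\end{theorem}

We call such a couple a weak solution. By \eqref{class}, it satisfies the energy equality. The same method applies to the steady problem.

\begin{theorem}\label{T2}
Let $\A$ be as in Theorem \ref{T1} and let $\Gamma_D$ have positive surface measure. For every $u_D\in W^{1,p}(\Omega)$ and $f\in(W^{1,p}_{\Gamma_D}(\Omega))^*$ there are $u\in u_D+W^{1,p}_{\Gamma_D}(\Omega)$ and $j\in L^{p'}(\Omega;\R^d)$ such that $(j,\nabla u)\in\A$ a.e. in $\Omega$ and
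\[
\int_\Omega j\cdot\nabla\varphi\,dx=\langle f,\varphi\rangle\qquad\text{for all }\varphi\in W^{1,p}_{\Gamma_D}(\Omega).
\]
\end{theorem}

The next result describes the role that is left to monotonicity.

\begin{theorem}\label{T3}
Consider the setting of Theorem \ref{T1}.
\begin{itemize}
\item[(a)] The function $u$ is unique for all $u_0$ and $f$ if and only if $\A$ is monotone.
\item[(b)] Let $\A$ be given by $j=\sigma(\xi)$ with $\sigma$ as in \eqref{sigma}, and fix any $u_0$ and $f$. A weak solution $u$ is the only one if and only if, a.e. in $Q$,
\begin{equation}\label{crit}
(\sigma(\nabla u)-\sigma(\eta))\cdot(\nabla u-\eta)\ge0\qquad\text{for all }\eta\in\R^d.
\end{equation}
Otherwise there are infinitely many weak solutions.
\end{itemize}
\end{theorem}

We add some comments on these results.

\smallskip
\textbf{\emph{(i)}} For general non-monotone fluxes and general data, the existing theory provides Young measure solutions; see \cite{KP,De,CS}. Weak solutions were constructed in one space dimension by H\"ollig \cite{Ho} and Zhang \cite{Zh}. The closest results in higher dimensions are those of Kim and Yan \cite{KY1,KY2}. They treat the Neumann problem with smooth initial data and radial fluxes of particular shapes, by perturbing the classical solution of a monotone modification of the equation. Guo, Kim and Yan \cite{GKY} construct irregular solutions, also of systems, under a structural condition on the flux and for data admitting a suitable $C^1$ subsolution; see also \cite{LY}. The solutions in \cite{KY1,KY2,GKY} are Lipschitz continuous, and \cite{KY1} includes non-coercive fluxes, so these results are not contained in ours. On the other hand, Theorems \ref{T1} and \ref{T2} require no symmetry, no non-degeneracy and no regularity of the data. As far as we know, they are new even for smooth $\sigma$ satisfying \eqref{sigma} and smooth data.

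\smallskip
\textbf{\emph{(ii)}} The proof alternates two operations. The first is the usual oscillation step of convex integration, which brings $(j,\nabla u)$ close to $\A$ up to a small error. Such an error is normally absorbed by an open set of admissible states. Here no such set need exist, and the fields are merely measurable. The second operation removes the error by solving a \emph{monotone} problem whose graph depends on $(t,x)$. Most of the work consists in finding enough monotone graphs for which this correction preserves what the oscillation has gained.

\smallskip
\textbf{\emph{(iii)}} Several ingredients are borrowed. The cone $\{q=0\}$ comes from compensated compactness \cite{Ta}. Localized plane waves and the approximation of the target from inside its hull are standard in convex integration \cite{DM,MS,Ki}; for diffusion equations see \cite{KY1,GKY}. Lemma \ref{extend} is in the spirit of the extension theorem of Debrunner and Flor \cite{DF}. Our use of minimal envelopes was suggested by the use of minimal convex functions in \cite{MLS}. An interplay between elliptic graphs and rank-one convex hulls in $\R^{2\times2}$ appears in \cite{FS}.

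\smallskip
\textbf{\emph{(iv)}} The proof uses that every direction in the cone $\{q=0\}$ carries a plane wave. This fails for systems, and so does the first assertion of Theorem \ref{T1}; see Example \ref{ex:sys}. We do not know whether every system with a continuous coercive flux is solvable. We also do not treat relations that depend on $t$, $x$ or $u$.

\medskip
The non-monotone models cited in \cite{BMM} describe incompressible fluids, and our last result concerns them. Let $\Sy$ be the space of symmetric traceless $d\times d$ matrices and let $Dv$ be the symmetric gradient. For $v_0\in L^2_{\diver}(\Omega)$ and $f\in L^{p'}(0,T;W^{-1,p'}(\Omega;\R^d))$ consider
\begin{equation}\label{NS}
\partial_tv+\diver(v\otimes v)-\diver S+\nabla\pi=f,\qquad\diver v=0,\qquad v|_{\partial\Omega}=0,\qquad v(0)=v_0.
\end{equation}
A weak solution is a couple $v\in C_w([0,T];L^2_{\diver})\cap L^p(0,T;W^{1,p}_{0,\diver})$, $S\in L^{p'}(Q;\Sy)$ with $v(0)=v_0$ that satisfies the momentum equation for solenoidal test functions in $C_c^\infty(Q;\R^d)$, together with
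\begin{equation}\label{EI}
\tfrac12\|v(t)\|_2^2+\int_0^t\!\!\int_\Omega S:Dv\le\tfrac12\|v_0\|_2^2+\int_0^t\langle f,v\rangle\qquad\text{for all }t\in[0,T].
\end{equation}

\begin{theorem}\label{T4}
Let $v_0$ and $f$ be as above.
\begin{itemize}
\item[(a)] Let $d=2$, $p>1$, and let $\A\subset\Sy\times\Sy$ be closed and satisfy {\rm(A3)} and {\rm(A4)}. Then \eqref{NS} without the convective term has a weak solution with $(S,Dv)\in\A$ a.e. in $Q$.
\item[(b)] Let $d=3$ and $p>6/5$. Let $\gamma:[0,\infty)\to[0,\infty)$ be continuous, and strictly increasing or strictly decreasing on each of finitely many intervals covering $[0,\infty)$. Assume that $\gamma(0)=0$ and $cs^{p'-1}-C\le\gamma(s)\le C(1+s^{p'-1})$ with $c,C>0$. Then \eqref{NS} has a weak solution with
\[
Dv=\gamma(|S|)\frac{S}{|S|}\qquad\text{a.e. in }Q.
\]
Moreover, $|S|$ lies a.e. on the increasing branches of $\gamma$.
\end{itemize}
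\end{theorem}

Part (b) covers the S-shaped model of \cite{LR,JMPT}; see Example \ref{ex:LR}.

\section{Null points of $g$, envelopes and maximal monotone graphs}\label{s:geo}

We may assume $c_1\le1/2$, and we put
\[
\cC:=\{(j,\xi);\ j\cdot\xi\ge c_1(|j|^{p'}+|\xi|^p)-c_2\}.
\]
Let $b(X,Y):=j_X\cdot\xi_Y+j_Y\cdot\xi_X$, so that $q(X+Y)=q(X)+b(X,Y)+q(Y)$. We also use Minty's coordinates $z=(j+\xi)/2$, $w=(j-\xi)/2$, and then write $X=[z,w]$. In these coordinates $q(X)=|z|^2-|w|^2$. Since $q$ grows superlinearly on $\cC$,
\begin{equation}\label{super}
q(X-Y)\to\infty\quad\text{as }|X|\to\infty,\ X\in\cC,\quad\text{uniformly for bounded }Y.
\end{equation}
Taking $Y=(0,\xi_X)$ or $Y=[z_X,0]$, we see that a subset of $\cC$ is bounded as soon as $\xi$ or $z$ is bounded on it.

\begin{lemma}\label{null}
If $g$ is continuous and satisfies {\rm(g3)} and {\rm(g4)}, then $\A:=\{g=0\}$ is closed and satisfies {\rm(A3)} and {\rm(A4)}.
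\end{lemma}

\begin{proof}
Only (A3) needs proof. Assume the first alternative in (g3). The second one is treated by exchanging $j$ and $\xi$ and replacing $g$ by $-g$. Let $X_0=(j_0,\xi_0)\in\A^\circ$ and consider the homotopy
\[
j\mapsto g(j,\xi_0-\lambda(j-j_0)),\qquad\lambda\in[0,1].
\]
Each zero gives a point $X\in\A$ with $q(X-X_0)=-\lambda|j-j_0|^2\le0$, so the zeros are bounded by \eqref{super}. By (g3), the Brouwer degree on large balls equals one for $\lambda=0$. Hence there is a zero for $\lambda=1$. As $X_0\in\A^\circ$, this zero is $j_0$, and $X_0\in\A$.
\end{proof}

The function $g=j-\sigma(\xi)$ satisfies (g3) and (g4) under \eqref{sigma}. This proves the last two sentences of Theorem \ref{T1}.

A set $M$ is maximal monotone if $M=M^\circ$. By Minty's theorem \cite{Mi,AA}, this holds exactly when $M=\{[z,\mu(z)];\ z\in\R^d\}$ for a $1$-Lipschitz map $\mu:\R^d\to\R^d$. We write $M[z]:=[z,\mu(z)]$.

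Convergence $E_n\to E$ of closed sets is understood in the sense of Kuratowski: every point of $E$ is a limit of points $X_n\in E_n$, and every cluster point of a sequence $X_n\in E_n$ lies in $E$. Every sequence of closed sets has a convergent subsequence. For maximal monotone graphs, this convergence is the locally uniform convergence of the maps $\mu$. For closed $E\subset\cC$, let $\M(E)$ be the set of maximal monotone graphs contained in $E$. By the Arzel\`a--Ascoli theorem it is a compact metrizable space. Finally, $E(\xi):=\{j;\ (j,\xi)\in E\}$ is the fibre of $E$ over $\xi$.

\begin{lemma}\label{fibres}
Let $M$ be a monotone set such that \eqref{super} holds with $M$ in place of $\cC$. Then $M$ is maximal monotone if and only if it is closed and all its fibres are nonempty and convex.
\end{lemma}

\begin{proof}
If $M=M^\circ$, then $M$ is closed and has convex fibres. Given $\xi$ and $\lambda\in(0,1)$, solve $z-\lambda\mu(z)=\xi$ by the contraction principle. Then $q(M[z]-[\xi,0])\le0$, so $z$ stays bounded as $\lambda\to1$. A cluster point gives a point of $M$ over $\xi$.

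Conversely, let $(j,\xi)\in M^\circ$ and $e\in\R^d$. For $t>0$ choose $j_t\in M(\xi+te)$; then $(j_t-j)\cdot e\ge0$. Letting $t\to0$, we find $j_0\in M(\xi)$ with $j_0\cdot e\ge j\cdot e$. Since $e$ is arbitrary and $M(\xi)$ is closed and convex, $j\in M(\xi)$.
\end{proof}

A vector $N$ is \emph{null} if $q(N)=0$. A set is \emph{$\Lambda$-convex} if it contains the segment between any two of its points whose difference is null. A function is $\Lambda$-convex if it is convex on every line with a null direction. The functions $q(\cdot-Y)$ are affine on such lines. Hence $\cC$, all sets $E^\circ$, and all maximal monotone graphs are $\Lambda$-convex. So are the functions
\[
\rho_Y(X):=\max\{0,-q(X-Y)\}.
\]
By \eqref{super}, the restriction of $\rho_Y$ to $\cC$ has compact support.

\begin{definition}
An \emph{envelope} is a closed $\Lambda$-convex subset of $\cC$ all of whose fibres are nonempty.
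\end{definition}

The fibres of an envelope are compact and convex. The set $\cC$ is an envelope, since it contains all points $(|\xi|^{p-2}\xi,\xi)$.

\begin{lemma}\label{extend}
Every monotone subset of an envelope $\cH$ is contained in some $M\in\M(\cH)$. Consequently,
\begin{equation}\label{union}
\cH=\bigcup_{M\in\M(\cH)}M,\qquad\cH^\circ=\bigcap_{M\in\M(\cH)}M.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\cH\cap\{Y\}^\circ$ is an envelope for each $Y\in\cH$. If it is not, then $q(\cdot-Y)<0$ at all points of $\cH$ over $\xi_Y+e$, for some $e\ne0$. The set
\[
\Gamma:=\{X\in\cH;\ \xi_X=\xi_Y+te\text{ for some }t\ge1\}
\]
is connected, because $X\mapsto t$ is a proper map onto $[1,\infty)$ with convex fibres. On $\Gamma$, the function $q(\cdot-Y)$ is negative for $t=1$ and positive for large $t$. It therefore vanishes at some $X\in\Gamma$. By $\Lambda$-convexity, $Y+(X-Y)/t$ belongs to $\cH$. This point lies over $\xi_Y+e$ and $q(\cdot-Y)$ vanishes there, a contradiction.

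By Zorn's lemma, the given set is contained in a set $M$ that is maximal among the monotone subsets of $\cH$. Then $M=\cH\cap M^\circ$. By the first part and induction, $\cH\cap F^\circ$ is an envelope for each finite $F\subset M$. Since the fibres are compact, the intersection $M$ of these sets is an envelope. By Lemma \ref{fibres}, it is maximal monotone.
\end{proof}

\begin{lemma}\label{limit}
If envelopes $\cH_n$ converge to $\cH$, then $\cH$ is an envelope.
\end{lemma}

\begin{proof}
Clearly $\cH$ is a closed subset of $\cC$ with nonempty fibres. Let $X,Y\in\cH$. If $X=Y$ or $q(X-Y)>0$, then $X$ and $Y$ lie on a common member of $\M(\cH)$. To see this, approximate them by points of $\cH_n$, apply Lemma \ref{extend}, and use the compactness of $\M(\cC)$.

Now let $Y-X=[a,c]$ with $|a|=|c|\ne0$. Choose $M\in\M(\cH)$ through $Y$ and put $Y_t:=M[z_Y+ta]$ for $t\ge0$. Then
\[
|w_{Y_t}-w_X|\le|w_{Y_t}-w_Y|+|c|\le(1+t)|a|=|z_{Y_t}-z_X|.
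\]
Thus $q(Y_t-X)\ge0$, and equality forces $Y_t=Y+t(Y-X)$. By \eqref{super}, there is a largest $\tau\ge0$ for which equality holds. For $t>\tau$ the points $X$ and $Y_t$ lie on a common member of $\M(\cH)$. By compactness, so do $X$ and $Y_\tau$. That graph is $\Lambda$-convex, so it contains the segment from $X$ to $Y_\tau$, and with it the segment from $X$ to $Y$.
\end{proof}

\begin{lemma}\label{separate}
Let $\cH$ be an envelope and $X\in\cH\setminus\cH^\circ$.
\begin{itemize}
\item[(a)] For each null $N\ne0$ there is $Y\in\cH$ with $q(Y-X)=0$ and $b(Y-X,N)\ne0$.
\item[(b)] If $\rho_Y(X')=\rho_Y(X)$ for all $Y\in\cH$, then $X'=X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=[a,c]\ne0$ satisfy $q(N)\ge0$, so that $|c|\le|a|$ and $a\ne0$. By \eqref{union}, some $M\in\M(\cH)$ omits $X$. Put $Y_t:=M[z_X+ta]$. The function $t\mapsto q(Y_t-X)$ is negative at $0$ and positive for large $|t|$. Let $t_-<0<t_+$ be its zeros nearest to $0$. Then $Y_{t_\pm}-X=t_\pm[a,c_\pm]$ with $|c_\pm|=|a|$, and
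\begin{equation}\label{two}
q(X+N-Y_{t_\pm})=q(N)-b(Y_{t_\pm}-X,N)=q(N)-2t_\pm(|a|^2-c\cdot c_\pm).
\end{equation}
These two numbers cannot both vanish. Otherwise the equation for $t_-$ would give $q(N)=0$ and $c_-=c$, and the equation for $t_+$ would then give $c_+=c$. Hence $X$ would lie on a null segment with endpoints in $M$, and so in $M$. This proves (a).

In (b), the choice $Y=X$ gives $q(X'-X)\ge0$. If $X'\ne X$, take $N=X'-X$ above. The hypothesis yields $q(X'-Y_t)=q(X-Y_t)$ for $t_-<t<t_+$. By continuity both numbers in \eqref{two} vanish, which is impossible.
\end{proof}

By \eqref{union}, all graphs in $\M(\cH)$ contain $\cH^\circ$, so none of them need be strictly monotone. The next lemma shows that this is the only obstruction.

\begin{definition}
A graph $M\in\M(\cH)$ is \emph{strict} if any two distinct points $X,X'\in M$ with $q(X-X')=0$ both belong to $\cH^\circ$.
\end{definition}

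\begin{lemma}\label{dense}
For every envelope $\cH$, the strict graphs are dense in $\M(\cH)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of pairs $(X_1,X_2)$ of distinct points of $\cH$, not both in $\cH^\circ$, with $q(X_1-X_2)=0$. For compact $B\subset\R^{2d}\times\R^{2d}$, the set
\[
\mathfrak G_B:=\{M\in\M(\cH);\ q(X-X')>0\text{ for all }(X,X')\in B\cap(M\times M)\}
\]
is open. We show that each $(X_1,X_2)\in\Sigma$ has a compact neighbourhood $B$ for which $\mathfrak G_B$ is dense. Countably many such neighbourhoods cover $\Sigma$, so the lemma then follows from Baire's theorem.

\step{1}{Choice of coordinates}
Since $\cH^\circ$ is closed, there is a point $X\notin\cH^\circ$ strictly between $X_1$ and $X_2$. Take $Y$ from Lemma \ref{separate}(a) with $N=X_2-X_1$. Exchanging $X_1$ and $X_2$ if necessary, we have $b(Y-X,N)>0$. As $Y-X$ is null, there is an orthogonal matrix $O$ with $O(w_Y-w_X)=z_Y-z_X$. The linear map $[z,w]\mapsto[z,Ow]$ preserves $q$, and hence monotonicity, $\Lambda$-convexity and \eqref{super}. Only these properties are used below, so we apply this map and assume $\xi_Y=\xi_X$. With $\xi_i:=\xi_{X_i}$ and $e:=\xi_2-\xi_1$, we then have $(j_Y-j_X)\cdot e>0$.

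\step{2}{A graph that is strictly monotone between $\xi_1$ and $\xi_2$}
Let $X':=(X_1+X)/2$. Since $N$ is null, $j_{X'}\cdot e=j_X\cdot e<j_Y\cdot e$. Thus $q(Y-X')>0$, and some $M'\in\M(\cH)$ contains $X'$ and $Y$. The points $\xi_1,\xi_{X'},\xi_Y,\xi_2$ are distinct and lie in this order on a line of direction $e$. By monotonicity,
\[
j_1\cdot e\le j_{X'}\cdot e<j_Y\cdot e\le j_2\cdot e\qquad\text{for all }j_i\in M'(\xi_i).
\]
As $M'$ is closed and its fibres are locally bounded, there is a compact neighbourhood $B$ of $(X_1,X_2)$ such that
\begin{equation}\label{gap}
(j_2-j_1)\cdot(\xi_{X_2'}-\xi_{X_1'})>0\qquad\text{for all }(X_1',X_2')\in B\text{ and }j_i\in M'(\xi_{X_i'}).
\end{equation}

\step{3}{Density}
For $M\in\M(\cH)$ and $\lambda\in(0,1)$ define $M_\lambda$ by
\[
M_\lambda(\xi):=(1-\lambda)M(\xi)+\lambda M'(\xi)\subset\cH(\xi).
\]
This set is closed and monotone and has nonempty convex fibres. By Lemma \ref{fibres} it belongs to $\M(\cH)$, and by \eqref{gap} to $\mathfrak G_B$. Every cluster point of $M_\lambda$ as $\lambda\to0$ contains $M$, and therefore equals $M$.
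\end{proof}

\section{Approximations of the graph $\A$}\label{s:app}

Let $\A$ be closed and satisfy (A3) and (A4). The intersection of a chain of envelopes is an envelope. By Zorn's lemma, every envelope containing $\A$ therefore contains a minimal envelope containing $\A$. From now on $\cH$ denotes a fixed \emph{minimal envelope of $\A$}, and the word ``strict'' refers to $\cH$. We have
\begin{equation}\label{core}
\cH^\circ=\A^\circ\subset\A.
\end{equation}
Indeed, $\cH^\circ\subset\A^\circ$ is obvious. If $Y\in\A^\circ$, then $Y\in\cH$ by (A3). By Lemma \ref{extend}, $\cH\cap\{Y\}^\circ$ is an envelope. It contains $\A$, so it equals $\cH$, which means that $Y\in\cH^\circ$.

\begin{lemma}\label{approx}
There are closed sets $\A_n$ and envelopes $\cH_n$ with $\A_n\subset\cH_n\subset\cH$ such that:
\begin{itemize}
\item[(a)] $\A_n$ is covered by finitely many strict graphs, and $\dist(X,\A)\le1/n$ for all $X\in\A_n$ with $|X|<n$;
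\item[(b)] every strict graph is the limit of a sequence $M^n\in\M(\cH_n)$;
\item[(c)] every continuous $\Lambda$-convex $F:\R^{2d}\to[0,\infty)$ that vanishes on $\A_n$ vanishes on $\cH_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a strict graph $M_0$.

\step{1}{Construction of $\A_n$}
Define
\begin{align*}
K_n&:=\{X\in M_0;\ |z_X|\ge n\text{ or }\dist(X,\A)\le1/n\},\\
P_n&:=\{X\in K_n^\circ;\ |z_X|\le n\text{ and }\dist(M_0[z_X],\A)\ge1/n\}.
\end{align*}
The set $P_n$ is compact, since $|w_X-w_Y|\le|z_X-z_Y|$ for $X\in P_n$ and a fixed $Y\in K_n$. It is disjoint from $\A^\circ$, because $\A^\circ\subset M_0\cap\A$ by \eqref{union} and \eqref{core}. Thus for each $X\in P_n$ there is $Y\in\A$ with $q(X-Y)<0$. By \eqref{union} and Lemma \ref{dense}, the points lying on strict graphs are dense in $\cH$. By compactness we find a finite set $E_n$ of such points, all within distance $1/n$ of $\A$, with $P_n\cap E_n^\circ=\emptyset$. We add finitely many further points of the same kind, so that every $X\in\A$ with $|X|\le n$ is within distance $1/n$ of $E_n$.

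The set $\A_n:=K_n\cup E_n$ satisfies (a). It also satisfies (A3). Indeed, if $X\in\A_n^\circ$, then $X\in K_n^\circ\setminus P_n$, and hence $M_0[z_X]\in K_n$. The inequality $q(X-M_0[z_X])\ge0$ now gives $X=M_0[z_X]\in\A_n$.

Let $\cH_n\subset\cH$ be a minimal envelope of $\A_n$. As in \eqref{core}, $\cH_n^\circ=\A_n^\circ$.

\step{2}{Proof of (b)}
By Lemma \ref{limit}, the limit of any convergent subsequence of $(\cH_n)$ is an envelope. It lies between $\A$ and $\cH$, so it equals $\cH$ by minimality. Hence $\cH_n\to\cH$.

Let $M$ be strict and let $\{X_i\}$ be a countable dense subset of $M\setminus\cH^\circ$. Then $q(X_i-X_l)>0$ for $i\ne l$. Each finite collection $X_1,\dots,X_r$ is therefore a limit of monotone subsets of $\cH_n$. Lemma \ref{extend} and a diagonal argument give $M^n\in\M(\cH_n)$ with $\dist(X_i,M^n)\to0$ for each $i$. Any cluster point of $(M^n)$ contains $M\setminus\cH^\circ$. It belongs to $\M(\cH)$, so it also contains $\cH^\circ$. Hence it equals $M$.

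\step{3}{Proof of (c)}
For large $|z|$, the point $M_0[z]$ lies in $\A_n$, and by \eqref{super} also in $\A_n^\circ=\cH_n^\circ$. It is then the only point of $\cH_n$ with this value of $z$. Thus $\cH_n\setminus\A_n$ is bounded, and $F$ attains its maximum $s$ over $\cH_n$ at some point $X$.

Suppose that $s>0$. Then $X\notin\A_n$, so by (A3) there is $Y\in\A_n$ with $\rho_Y(X)>0$. Choose $\kappa>0$ with $\kappa\rho_Y\le s$ on $\cC$, and consider
\[
\cH':=\cH_n\cap\{F+\kappa\rho_Y\le s\}.
\]
This set is closed and $\Lambda$-convex, contains $\A_n$, and omits $X$. It also contains any $M\in\M(\cH_n)$ through $Y$, because $\rho_Y=0$ on such a graph. Its fibres are therefore nonempty, so it is an envelope. This contradicts the minimality of $\cH_n$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}(a)}\label{s:proof}

Steps 1--6 prove Theorem \ref{T1}. Step 7 gives the changes needed for the other two results.

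\step{1}{The linear part of the problem}
Let $\X:=L^{p'}(Q;\R^d)\times L^p(Q;\R^d)$. Let $\cL\subset\X$ be the set of all $Z=(j,\nabla u)$ such that $(u,j)$ satisfies \eqref{class} and \eqref{weak}. For $Z,Z'\in\cL$ with corresponding functions $u,u'$,
\[
\tfrac12\|u(t)-u'(t)\|_2^2+\int_0^t\!\!\int_\Omega q(Z-Z')=0\qquad\text{for all }t.
\]
Hence $u=u_Z$ is determined by $Z$. Writing $\|\cdot\|_*$ for the norm of $C([0,T];L^2(\Omega))$, we have
\begin{equation}\label{anti}
\int_Qq(Z-Z')\le0,\qquad\|u_Z-u_{Z'}\|_*^2\le2\int_Q\max\{0,-q(Z-Z')\}.
\end{equation}
It follows that $\cL$ is a closed affine subspace of $\X$. By Lemma \ref{mono}, for any measurable partition $E_1,\dots,E_r$ of $Q$ and any $M_1,\dots,M_r\in\M(\cC)$,
\begin{equation}\label{solve}
\text{there is $Z\in\cL$ with $Z\in M_i$ a.e. in $E_i$, $i=1,\dots,r$.}
\end{equation}
Moreover, the set
\[
\mathcal B:=\{Z\in\X;\ Z\in\cC\text{ a.e. and }\dist(Z,\cL)<1\}
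\]
is bounded. Indeed, fix $Z^0\in\cL$. If $Z=(j,\xi)\in\mathcal B$, choose $R$ with $\|R\|_\X<1$ and $Z-R\in\cL$. Then
\[
0\ge\int_Qq(Z-R-Z^0)\ge c_1\big(\|j\|_{p'}^{p'}+\|\xi\|_p^p\big)-C(1+\|Z\|_\X).
\]

We call $Z\in\cL$ a \emph{subsolution} if it takes values in the union of finitely many members of $\M(\cH)$. If these can be chosen strict, $Z$ is a \emph{strict subsolution}. Subsolutions exist by \eqref{solve}. We shall prove the following statement, which implies Theorem \ref{T1}:
\begin{equation}\label{relax}
\text{for every subsolution $Z$, the function $u_Z$ is a $\|\cdot\|_*$-limit of weak solutions.}
\end{equation}

\step{2}{Two auxiliary functions}
Let $(Y_i)$ be a dense sequence in $\cH$. Choose $\omega_i>0$ such that $\omega_i(1+|Y_i|)\le2^{-i}$ and $\omega_i\rho_{Y_i}\le2^{-i}$ on $\cC$. Define
\[
\Psi(X):=(\omega_i\rho_{Y_i}(X))_{i\ge1}\in\ell^2,\qquad d_\A(X):=\min\{1,\dist(X,\A)\}.
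\]
On $\cC$, the map $\Psi$ is bounded and tends to zero at infinity. It vanishes exactly on $\cH^\circ$, and by Lemma \ref{separate}(b) it is injective on $\cH\setminus\cH^\circ$. By \eqref{core}, $d_\A$ also vanishes on $\cH^\circ$. Since
\[
|\Psi(X)-\Psi(X')|\le|q(X)-q(X')|+|X-X'|,
\]
the map $Z\mapsto\Psi(Z)$ is uniformly continuous from bounded subsets of $\X$ to $L^1(Q;\ell^2)$.

We write $(\cdot\,|\,\cdot)$ for the scalar product of $L^2(Q;\ell^2)$. A \emph{weight} is a function in $L^\infty(Q;\ell^2)$ with nonnegative components.

\step{3}{Correction by a monotone problem}

\begin{lemma}\label{correct}
Let $M_i^k\to M_i$ in $\M(\cH)$ as $k\to\infty$, for $i=1,\dots,r$. Let $Z_k,Z_k^*\in\cL$ and $\tilde Z_k\in\X$ satisfy $\|\tilde Z_k-Z_k^*\|_\X\to0$. Assume that, at a.e. point of $Q$, one of the graphs $M_1^k,\dots,M_r^k$ contains the values of both $Z_k$ and $\tilde Z_k$. Then $\|u_{Z_k}-u_{Z_k^*}\|_*\to0$. If all $M_i$ are strict, then also
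\[
\Psi(Z_k)-\Psi(\tilde Z_k)\to0\quad\text{and}\quad d_\A(Z_k)-d_\A(\tilde Z_k)\to0\qquad\text{in }L^2.
\]
\end{lemma}

\begin{proof}
All three sequences are bounded in $\X$, because $\mathcal B$ is bounded. The function $q(Z_k-\tilde Z_k)$ is nonnegative. It differs by $o(1)$ in $L^1(Q)$ from $q(Z_k-Z_k^*)$, whose integral is nonpositive. Hence both functions tend to zero in $L^1(Q)$, and the first claim follows from \eqref{anti}.

Let the $M_i$ be strict, and let $G$ be $\Psi$ or $d_\A$. Given $R,\e>0$, there is $\eta>0$ such that, for $k\ge1/\eta$,
\[
X,X'\in M_i^k,\quad|X|,|X'|\le R,\quad q(X-X')\le\eta\quad\Longrightarrow\quad|G(X)-G(X')|\le\e.
\]
Otherwise we would obtain in the limit $X,X'\in M_i$ with $q(X-X')=0$ and $G(X)\ne G(X')$. This contradicts strictness, since $G=0$ on $\cH^\circ$. By Chebyshev's inequality, $G(Z_k)-G(\tilde Z_k)\to0$ in measure. Since $G$ is bounded on $\cH$, the claim follows.
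\end{proof}

Whenever $\tilde Z_k$ takes values in $\bigcup_iM_i^k$, a suitable $Z_k$ is provided by \eqref{solve}. In particular, let $Z\in\cL$ take values in $\bigcup_iM_i$. Approximating $Z$ by simple functions and moving each value slightly, we find $\tilde Z_k\to Z$ in $\X$ with values in $\bigcup_iM_i^k$. The lemma, with $Z_k^*=Z$, gives $Z_k\in\cL$ with values in $\bigcup_iM_i^k$ such that
\begin{equation}\label{move}
\|u_{Z_k}-u_Z\|_*\to0,\qquad\text{and}\qquad\Psi(Z_k)\to\Psi(Z)\text{ in $L^2$ if all $M_i$ are strict.}
\end{equation}
By \eqref{move} and Lemma \ref{dense}, it suffices to prove \eqref{relax} for strict subsolutions.

\step{4}{Oscillations}
For open $U\subset\R^{1+d}$, let $\cW(U)$ be the linear space of the fields
\begin{equation}\label{waves}
W=(\partial_t\psi+\diver A,\ \nabla\diver\psi),\qquad\psi\in C_c^\infty(U;\R^d),\quad A\in C_c^\infty(U;\R^{d\times d}_{\rm skew}).
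\end{equation}
The function $\diver\psi$ and the flux $\partial_t\psi+\diver A$ satisfy the homogeneous balance law. Hence $\cL+\cW(Q)=\cL$, $\int W=0$ and $\int q(W)=0$. For the unit cube $I=(0,1)^{1+d}$ this implies
\begin{equation}\label{jensen}
\int_I\rho_Y(X+W)\ge\max\Big\{0,-\int_Iq(X+W-Y)\Big\}=\rho_Y(X)\qquad\text{for }W\in\cW(I).
\end{equation}

A \emph{cell} of size $r$ is a set $U=(t_0,x_0)+(0,r^2)\times(0,r)^d$. The \emph{copy} of $W\in\cW(I)$ on $U$ is $W((t-t_0)/r^2,(x-x_0)/r)$. It belongs to $\cW(U)$, and the associated function $\diver\psi$ is uniformly $O(r)$.

Since $d\ge2$, every null vector has the form $N=(\beta,\alpha\nu)$ with $\alpha\in\R$, $|\nu|=1$ and $\beta\cdot\nu=0$. Let $\chi\in C_c^\infty(I)$. Let $h$ be smooth and $1$-periodic with mean zero, and let $h_m$ be a periodic function whose $m$-th derivative is $h$. The potentials
\[
\psi=k^{-2}\chi\,h_2(kx\cdot\nu)\,\alpha\nu,\qquad A=k^{-1}\chi\,h_1(kx\cdot\nu)(\beta\otimes\nu-\nu\otimes\beta)
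\]
define $W_k\in\cW(I)$ with
\begin{equation}\label{plane}
W_k-\chi\,h(kx\cdot\nu)N\to0\qquad\text{uniformly as }k\to\infty.
\end{equation}

\begin{lemma}\label{oscillate}
Fix $n$. Let $Z\in\cL$ take values in $\cH_n$, and let $\Phi_1,\dots,\Phi_m$ be weights. Then there are $Z_k^*\in\cL$ and $\A_n$-valued $\tilde Z_k\in\X$ such that
\[
\|\tilde Z_k-Z_k^*\|_\X\to0,\qquad\|u_{Z_k^*}-u_Z\|_*\to0,\qquad\liminf_{k\to\infty}\,(\Psi(\tilde Z_k)-\Psi(Z)\,|\,\Phi_i)\ge0\quad(i\le m).
\]
\end{lemma}

\begin{proof}
Put
\[
\delta(X):=\min_{Y\in\A_n}\big(|j_X-j_Y|^{p'}+|\xi_X-\xi_Y|^p\big),\qquad F(X):=\inf_{W\in\cW(I)}\int_I\delta(X+W).
\]
We check that $F$ is $\Lambda$-convex. Let $X=\lambda_1X_1+\lambda_2X_2$, where $\lambda_i>0$, $\lambda_1+\lambda_2=1$, and $N=X_1-X_2$ is null. Fix $W^1,W^2\in\cW(I)$ and $\eta>0$. Let $h$ be a mollification of the periodic step function equal to $\lambda_2$ on $(0,\lambda_1)$ and to $-\lambda_1$ on $(\lambda_1,1)$. Take the mollification fine, take $0\le\chi\le1$ equal to one on most of $I$, and take $k$ large. Then, for $i=1,2$, we have $X+\chi h(kx\cdot\nu)N=X_i$ on a finite union of disjoint cells of total measure at least $\lambda_i-\eta$. Add to $W_k$ the copies of $W^i$ on these cells. By \eqref{plane} and the continuity of $\delta$,
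\[
F(X)\le\sum_{i=1}^2\lambda_i\int_I\delta(X_i+W^i)+C\eta+o(1)\qquad\text{as }k\to\infty,
\]
with $C$ independent of $\eta$ and $k$. This proves $\Lambda$-convexity. The coordinate directions are null, so $F$ is finite and separately convex, and therefore continuous. It vanishes on $\A_n$. By Lemma \ref{approx}(c), it vanishes on $\cH_n$.

Now let $\eta=1/k$. Choose an $\cH_n$-valued function $\bar Z$ with $\|\bar Z-Z\|_\X<\eta$ that equals constants $X_s$ on finitely many disjoint cells $U_s\subset Q$ and equals a fixed point of $\A_n$ elsewhere. This is done by approximating $Z$ by a simple function, and its level sets by unions of cells. Choose $W^s\in\cW(I)$ with $\int_I\delta(X_s+W^s)<\eta$. Divide each $U_s$ into $l^{d+2}$ equal cells, place a copy of $W^s$ on each of them, and call the sum of all copies $W_{(l)}$.

Then $\int_Q\delta(\bar Z+W_{(l)})\le\eta|Q|$. As $l\to\infty$, we have $\|u_{Z+W_{(l)}}-u_Z\|_*\to0$. Also, $\Psi(\bar Z+W_{(l)})$ converges weakly on $U_s$ to $\int_I\Psi(X_s+W^s)$, which by \eqref{jensen} is componentwise at least $\Psi(X_s)$. We can thus fix $l$ such that
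\[
\|u_{Z+W_{(l)}}-u_Z\|_*<\eta,\qquad(\Psi(\bar Z+W_{(l)})-\Psi(\bar Z)\,|\,\Phi_i)>-\eta\quad(i\le m).
\]
Put $Z_k^*:=Z+W_{(l)}$, and let $\tilde Z_k$ be a measurable choice of a minimizer in the definition of $\delta(\bar Z+W_{(l)})$. The mutual distances in $\X$ of $\tilde Z_k$, $\bar Z+W_{(l)}$ and $Z_k^*$ tend to zero as $k\to\infty$. Hence $\tilde Z_k\in\mathcal B$ for large $k$, and all three sequences are bounded. The uniform continuity from Step 2 gives the last assertion.
\end{proof}

\step{5}{Improvement of a strict subsolution}
Let $Z$ be a strict subsolution, let $\Phi_1,\dots,\Phi_m$ be weights, and let $\e>0$. We claim that there is a strict subsolution $Z^+$ with
\begin{equation}\label{improve}
\int_Qd_\A(Z^+)<\e,\qquad\|u_{Z^+}-u_Z\|_*<\e,\qquad(\Psi(Z^+)-\Psi(Z)\,|\,\Phi_i)>-\e\quad(i\le m).
\end{equation}

By Lemma \ref{approx}(a) and Chebyshev's inequality, $\int_Qd_\A(\tilde Z)\le C/n$ for all $\A_n$-valued $\tilde Z\in\mathcal B$. By Lemma \ref{approx}(b) and \eqref{move}, we can fix $n$ with $C/n<\e/2$ and an $\cH_n$-valued $Z'\in\cL$ such that
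\[
\|u_{Z'}-u_Z\|_*<\e/2,\qquad(\Psi(Z')-\Psi(Z)\,|\,\Phi_i)>-\e/2\quad(i\le m).
\]
Apply Lemma \ref{oscillate} to $Z'$. The resulting fields $\tilde Z_k$ take values in $\A_n$, and hence in finitely many strict graphs that do not depend on $k$. Use \eqref{solve} and Lemma \ref{correct} with these graphs. This gives strict subsolutions $Z_k$, and $Z^+:=Z_k$ satisfies \eqref{improve} for large $k$.

\step{6}{Limit and attainment of the constitutive equation}
Let $Z_1$ be any strict subsolution and let $\e\in(0,1)$. Obtain $Z_{n+1}$ from $Z_n$ by Step 5, with $2^{-n}\e$ in place of $\e$ and with the weights $\Psi_i:=\Psi(Z_i)$, $i\le n$. For $m>n$ we get $(\Psi_m-\Psi_n\,|\,\Psi_n)\ge-2^{1-n}$, and so
\[
\|\Psi_m-\Psi_n\|_{L^2}^2\le\|\Psi_m\|_{L^2}^2-\|\Psi_n\|_{L^2}^2+2^{2-n}.
\]
The left-hand side is nonnegative, so the bounded sequence $\|\Psi_n\|_{L^2}$ converges. The same inequality then shows that $\Psi_n$ converges in $L^2(Q;\ell^2)$ to some $\Psi_\infty$. Along a subsequence,
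\[
Z_n\tow Z\in\cL\text{ weakly in }\X,\qquad\Psi(Z_n)\to\Psi_\infty\text{ and }d_\A(Z_n)\to0\text{ a.e. in }Q.
\]
The functions $u_{Z_n}$ form a Cauchy sequence for $\|\cdot\|_*$. Their limit is $u_Z$, and $\|u_Z-u_{Z_1}\|_*\le\e$. It remains to show that $Z\in\A$ a.e.

Let $E:=\{\Psi_\infty\ne0\}$. At a.e. point of $E$ the values of $Z_n$ are bounded, since $\Psi$ tends to zero at infinity in $\cC$. Each cluster point $X$ lies in $\A$ and satisfies $\Psi(X)=\Psi_\infty\ne0$. By injectivity there is only one cluster point. Hence $Z_n\to Z$ and $Z\in\A$ a.e. in $E$.

Since $q(Z_n)\ge-c_2$, Fatou's lemma and weak convergence give $\liminf\int_Eq(Z_n-Z)\ge0$. By \eqref{anti}, therefore, $\limsup\int_{Q\setminus E}q(Z_n-Z)\le0$. Let $Y:Q\to\{Y_1,\dots,Y_r\}$ be measurable. From the identity
\[
q(Z_n-Y)=q(Z_n-Z)+b(Z_n-Z,Z-Y)+q(Z-Y)
\]
and from $\Psi_\infty=0$ on $Q\setminus E$, we obtain
\[
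\int_{Q\setminus E}q(Z-Y)\ge\limsup_{n\to\infty}\int_{Q\setminus E}q(Z_n-Y)\ge-\lim_{n\to\infty}\int_{Q\setminus E}\rho_Y(Z_n)=0.
\]
Choose $Y$ to minimize $q(Z-Y)$ at each point, and let $r\to\infty$. Monotone convergence yields
\[
\int_{Q\setminus E}\ \inf_{Y\in\cH}q(Z-Y)\ge0.
\]
The integrand is nonpositive, because $\cH$ has a point in every fibre. It therefore vanishes a.e. This means that $Z\in\cH^\circ\subset\A$ a.e. in $Q\setminus E$. Thus \eqref{relax} and Theorem \ref{T1} are proved.

\step{7}{The steady problem and planar Stokes flows}
The equation entered Steps 2--6 only through the facts listed in Step 1 and the properties of $\cW$ stated before Lemma \ref{oscillate}.

For Theorem \ref{T2}, replace $Q$ by $\Omega$. Let $\cL$ consist of the couples $(j,\nabla u)$ with $u\in u_D+W^{1,p}_{\Gamma_D}(\Omega)$ that satisfy the steady balance law. This is a closed affine space on which $\int_\Omega q(Z-Z')=0$, and \eqref{solve} holds by Lemma \ref{mono}. Omit $\partial_t\psi$ in \eqref{waves}, use ordinary cubes as cells, and delete all statements involving $\|\cdot\|_*$. These statements were not used to prove that $Z\in\A$.

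For Theorem \ref{T4}(a), identify $\Sy$ isometrically with $\R^2$. Let $\cL$ consist of the couples $(S,Dv)$ in the energy class that satisfy \eqref{NS} without the convective term. Step 1 remains valid by Korn's inequality and Lemma \ref{mono}, and \eqref{EI} holds with equality. Replace \eqref{waves} by
\[
W=\big(2\partial_tD\nabla^\perp\psi+(\nabla^2\phi)^0,\ D\nabla^\perp\Delta\psi\big),\qquad\psi,\phi\in C_c^\infty(U),
\]
where $(\cdot)^0$ is the traceless part. The divergence of the first component is $\partial_t\nabla^\perp\Delta\psi+\frac12\nabla\Delta\phi$. So $W$ corresponds to a compactly supported solution of the homogeneous momentum balance, with velocity $\nabla^\perp\Delta\psi$. These fields have the same integral and scaling properties as before. Since $\dim\Sy=2$, every null vector has the form $\big(\beta(\nu\otimes\nu)^0,\ \alpha\operatorname{sym}(\nu^\perp\otimes\nu)\big)$ with $|\nu|=1$ and $\alpha,\beta\in\R$. Then \eqref{plane} holds for $\psi=\alpha k^{-4}\chi h_4(kx\cdot\nu)$ and $\phi=\beta k^{-2}\chi h_2(kx\cdot\nu)$. The rest of the proof is unchanged.\qed

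\section{Proof of Theorem \ref{T3}}\label{s:uniq}

If $\A$ is monotone, or if one weak solution takes values in $\A^\circ$, then $u$ is unique by \eqref{anti}. In case (b), the latter condition is \eqref{crit}. It remains to prove the converse statements.

\step{1}{Data with finitely many solutions}
Suppose that only finitely many functions $u$ occur in weak solutions for the given data. Let $M,M'\in\M(\cH)$. For measurable $E\subset Q$, let $Z_E\in\cL$ take values in $M'$ on $E$ and in $M$ on $Q\setminus E$. By \eqref{anti}, the function $u_E:=u_{Z_E}$ is uniquely determined. By \eqref{relax}, it belongs to our finite set.

If $|E_k\triangle E|\to0$, redefine $Z_E$ on $E_k\triangle E$ as a fixed point of the other graph. Lemma \ref{correct} then shows that $u_{E_k}\to u_E$. The map $\tau\mapsto u_{E\cap\{t<\tau\}}$ is thus continuous and has finite range, so $u_E=u_\emptyset$. Taking $E=Q$, we see that this function does not depend on $M$ or $M'$ either. Call it $\bar u$.

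Assume that $M(\nabla\bar u)$ and $M'(\nabla\bar u)$ are singletons a.e. Subtracting the equations for $Z_E$ and $Z_\emptyset$ gives
\[
\int_E\big(M'(\nabla\bar u)-M(\nabla\bar u)\big)\cdot\nabla\varphi=0\qquad\text{for all $E$ and all }\varphi\in C_c^\infty(\Omega).
\]
Therefore
\begin{equation}\label{agree}
M(\nabla\bar u)=M'(\nabla\bar u)\qquad\text{a.e. in }Q.
\end{equation}

\step{2}{Proof of (b)}
Suppose that there are finitely many solutions. Every strict graph has singleton fibres, since two points of it over the same $\xi$ would both lie in $\cH^\circ\subset\A$. Apply \eqref{agree} to a countable dense family of strict graphs. For any member $M$ of the family, the point $(M(\nabla\bar u),\nabla\bar u)$ then lies a.e. on all graphs in $\M(\cH)$. By \eqref{union} and \eqref{core} it lies in $\A^\circ\subset\A$. Thus $\bar u$ is a weak solution satisfying \eqref{crit}, and hence the only one.

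\step{3}{Proof of (a)}
Let $Y,Y'\in\A$ satisfy $q(Y-Y')<0$, and choose $M,M'\in\M(\cH)$ through $Y$ and $Y'$, respectively. Put $e:=\xi_Y-\xi_{Y'}$ and $\xi_0:=(\xi_Y+\xi_{Y'})/2$. For $j\in M(\xi_0)$ and $j'\in M'(\xi_0)$,
\[
j\cdot e\le j_Y\cdot e<j_{Y'}\cdot e\le j'\cdot e.
\]
Hence $M(\xi)\cap M'(\xi)=\emptyset$ for all $\xi$ near $\xi_0$. Recall also that monotone maps are single-valued outside a Lebesgue null set \cite{AA}.

Fix $R>|\xi_0|$. Exhaust $\Omega$, up to a null set, by disjoint balls $B_{r_i}(x_i)$. Put $u_0:=R(r_i^2-|x-x_i|^2)/(2r_i)$ on $B_{r_i}(x_i)$ and $u_0:=0$ elsewhere. Then $u_0\in V_p$, and $\nabla u_0$ is uniformly distributed in $B_R(0)$. Let $\langle f,\varphi\rangle:=\int_\Omega M(\nabla u_0)\cdot\nabla\varphi$. If these data had finitely many solutions, we would have $\bar u\equiv u_0$, contradicting \eqref{agree}.\qed

\section{Proof of Theorem \ref{T4}(b)}\label{s:fluid}

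With the convective term, \eqref{anti} is not available. We again use monotone graphs that vary in $Q$, but now choose them so that no solution visits their artificial parts.

We use the following consequence of the solenoidal Lipschitz truncation of Breit, Diening and Schwarzacher \cite[Theorem 2.2, Corollary 2.4]{BDS}, in the form restated in \cite[Section 2]{ST}.

\begin{lemma}\label{LT}
Let $d=3$, $p>6/5$, $1<\tau<\min\{p,p'\}$, and let $Q_0=I_0\times B_0$ be a cylinder. Let solenoidal fields $w_n$ be bounded in $L^\infty(I_0;L^\tau(B_0))$ and tend to zero weakly in $L^p(I_0;W^{1,p}(B_0))$ and strongly in $L^\tau(Q_0)$. Assume that $\partial_tw_n=\diver(G_n+G_n')$ holds for solenoidal test functions, where $G_n\tow0$ in $L^{p'}(Q_0)$ and $G_n'\to0$ in $L^\tau(Q_0)$. Then there is a cut-off function $0\le\zeta\le1$, equal to one on $\frac18Q_0$, with the following property. For every $K\in L^{p'}(Q_0;\R^{3\times3})$ and $\e>0$ there are measurable sets $O_n\subset Q_0$ with
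\[
\limsup_{n\to\infty}|O_n|\le\e,\qquad\limsup_{n\to\infty}\Big|\int_{Q_0\setminus O_n}\zeta\,(G_n+K):\nabla w_n\Big|\le\e.
\]
\end{lemma}

\step{1}{A family of monotone graphs}
The function $s\mapsto\max_{[0,s]}\gamma$ has finitely many maximal intervals of constancy $[a_i,b_i]$, with values $r_i$. Outside them it equals $\gamma$. We have $\gamma(a_i)=\gamma(b_i)=r_i$, and $\gamma$ is strictly increasing immediately to the left of $a_i$ and of $b_i$. For small $\theta_0>0$ and $\theta\in[0,\theta_0]$, let $a_i(\theta)\le a_i$ and $b_i(\theta)\le b_i$ be the points on these two branches at which $\gamma=r_i-\theta$. Define
\[
\gamma_\theta:=r_i-\theta\ \text{ on }[a_i(\theta),b_i(\theta)],\qquad\gamma_\theta:=\gamma\ \text{ elsewhere},\qquad\mathcal D_\theta(S):=\gamma_\theta(|S|)\frac S{|S|}.
\]
The function $\gamma_\theta(s)$ is jointly continuous, nondecreasing in $s$ and nonincreasing in $\theta$. Thus $\mathcal D_\theta$ is the gradient of a convex $C^1$ function. Its graph is maximal monotone and satisfies (A4) uniformly in $\theta$, and
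\begin{equation}\label{para}
(\mathcal D_\theta(S)-\mathcal D_\theta(S')):(S-S')=0\quad\Longrightarrow\quad\mathcal D_\theta(S)=\mathcal D_\theta(S').
\end{equation}
Let $S_\theta^*(D)$ be the solution $S$ of $\mathcal D_\theta(S)=D$ with least norm. It is a nonnegative multiple of $D$ and a Borel function of $(\theta,D)$. Its norm is nondecreasing in $\theta$ and at most $C(1+|D|^{p-1})$.

Let $\Theta$ be the complete metric space $L^1(0,T;[0,\theta_0])$. For $\theta\in\Theta$, a \emph{$\theta$-solution} is a weak solution of \eqref{NS} with $Dv=\mathcal D_{\theta(t)}(S)$ a.e. Fix $\kappa\in C_c^\infty(\R;[0,1])$ equal to one near zero.

\step{2}{Compactness}
Let $\theta_n\in\Theta$ be arbitrary and let $(v_n,S_n)$ be $\theta_n$-solutions. We allow $v_n\otimes v_n$ to be replaced by $\kappa(|v_n|/n)v_n\otimes v_n$. We claim that, along a subsequence,
\begin{equation}\label{ae}
S_n\tow S\text{ in }L^{p'}(Q),\qquad Dv_n\to Dv\text{ a.e. in }Q,
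\end{equation}
and that $(v,S)$ is a $\theta$-solution if $\theta_n\to\theta$ in $\Theta$.

By \eqref{EI}, Korn's inequality and the Aubin--Lions lemma, we may assume that $S_n\tow S$ in $L^{p'}(Q)$ and that $w_n:=v_n-v$ tends to zero weakly in $L^p(0,T;W^{1,p})$, in $C_w([0,T];L^2)$, and strongly in $L^r(Q)$ for $r<5p/3$. As $5p/3>2$, the convective terms converge strongly in some $L^\tau$ with $\tau>1$. Hence $(v,S)$ satisfies the momentum equation and the initial condition.

Put $S_n^*:=S^*_{\theta_n(t)}(Dv)$. These functions have a common majorant in $L^{p'}(Q)$. For every bounded $\zeta$,
\begin{equation}\label{mixed}
\int_Q\zeta\,S_n^*:Dw_n\to0.
\end{equation}
Indeed, for a.a. $t$ the family $\{S_\theta^*(Dv(t));\ \theta\in[0,\theta_0]\}$ is relatively compact in $L^{p'}(\Omega)$, because it converges pointwise along monotone sequences of $\theta$. Moreover, $Dw_n(t)\mathbf 1_{\{\|Dw_n(t)\|_p\le R\}}\tow0$ in $L^p(\Omega)$. By dominated convergence, the times with $\|Dw_n(t)\|_p\le R$ contribute $o(1)$ to \eqref{mixed}. The other times have measure at most $CR^{-p}$. By H\"older's inequality and the common majorant, their contribution is uniformly small for large $R$.

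Apply Lemma \ref{LT} on any cylinder in $Q$, with $G_n=S_n-S$ and $K=S$. The integral in \eqref{mixed}, taken over $O_n$, is small with $\e$, again by the common majorant. It follows that the nonnegative functions $(S_n-S_n^*):(Dv_n-Dv)$ tend to zero in measure, and hence a.e. along a subsequence. At a point of convergence, $S_n$ is bounded by (A4). Every cluster point $(\vartheta,S',S'')$ of $(\theta_n(t),S_n,S_n^*)$ then satisfies $\mathcal D_\vartheta(S')=\mathcal D_\vartheta(S'')=Dv$ by \eqref{para}. This proves \eqref{ae}.

Now let $\theta_n\to\theta$. Pass to a further subsequence, and use Egorov's theorem to exhaust $Q$ by sets on which $\theta_n$ and $Dv_n$ converge uniformly. On any measurable subset $E$ of such a set, and for any $B\in\Sy$, we can pass to the limit in
\[
\int_E(S_n-B):(Dv_n-\mathcal D_{\theta_n(t)}(B))\ge0.
\]
Maximality gives $Dv=\mathcal D_{\theta(t)}(S)$ a.e. Also $\int_ES_n:Dv_n\to\int_ES:Dv$. Since $S_n:Dv_n\ge0$, inequality \eqref{EI} passes to the limit.

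\step{3}{Existence of $\theta$-solutions}
Given $\theta\in\Theta$, take step functions $\theta_n\to\theta$. For $w\in L^2(Q;\R^3)$, Lemma \ref{mono} solves the Stokes problem with $Dv=\mathcal D_{\theta_n(t)}(S)$ and force $f-\diver(\kappa(|w|/n)w\otimes w)$. By monotonicity, $v$ is unique and depends continuously on $w$ in $L^2(Q)$. By the Aubin--Lions lemma, it ranges in a relatively compact set. Schauder's theorem gives a fixed point. It satisfies \eqref{EI}, because $\int_\Omega\kappa(|v|/n)v\otimes v:\nabla v=0$. Step 2 now yields a $\theta$-solution.

\step{4}{A generic choice of $\theta$}
Let $\mathcal F_k$ be the set of those $\theta\in\Theta$ for which some $\theta$-solution has a coincidence set
\[
\{(t,x)\in Q;\ |Dv(t,x)|+\theta(t)=r_i\text{ for some }i\}
\]
of measure at least $1/k$. By Step 2 and Fatou's lemma, $\mathcal F_k$ is closed.

Suppose that $\theta$ is an interior point of $\mathcal F_k$. Let $\{\cdot\}$ denote the fractional part. For a small fixed $\e>0$, all the functions
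\[
\theta_n(t):=(1-\e)\theta(t)+\e\theta_0\{nt\}
\]
belong to $\mathcal F_k$. By \eqref{ae}, the corresponding functions $|Dv_n|$ converge a.e. along a subsequence. For every measurable $h:Q\to\R$ and $\eta>0$, approximation of $h$ by simple functions shows that
\[
\limsup_{n\to\infty}\big|\big\{(t,x)\in Q;\ |\{nt\}-h(t,x)|<\eta\big\}\big|\le4\eta|Q|.
\]
Apply this to $h=(r_i-|Dv|-(1-\e)\theta)/(\e\theta_0)$ and let $\eta\to0$. It follows that the measures of the coincidence sets tend to zero, a contradiction.

By Baire's theorem there is $\theta\notin\bigcup_k\mathcal F_k$. Any $\theta$-solution then satisfies $|S|\notin[a_i(\theta(t)),b_i(\theta(t))]$ a.e., for all $i$. Outside these intervals $\gamma_{\theta(t)}$ equals $\gamma$, and $\gamma$ is increasing there. This completes the proof.\qed

\appendix

\section{Prototypical examples}\label{a:ex}

\begin{example}
Theorems \ref{T1} and \ref{T2} apply to $j=\nabla W(\xi)$ for every $W\in C^1(\R^d)$ whose gradient satisfies \eqref{sigma}. Thus anisotropic multi-well energies have gradient flows, in the sense of weak solutions, from all initial data in $L^2(\Omega)$. The theorems also apply to $\xi=k(j)$ whenever $k$ satisfies \eqref{sigma} with $p'$ in place of $p$. In this case $g=k(j)-\xi$ satisfies the second alternative in (g3).
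\end{example}

\begin{example}\label{ex:LR}
The model of Le Roux and Rajagopal \cite{LR} corresponds to
\[
\gamma(s)=\big(\alpha(1+\beta s^2)^m+\delta\big)s,\qquad\alpha,\beta,\delta>0.
\]
It is non-monotone when $m<-1/2$ and $\delta/\alpha$ is small. For $m<0$, the derivative $\gamma'$ is analytic and tends to $\delta$ at infinity, so it has finitely many zeros. Theorem \ref{T4}(b) applies with $p=2$.
\end{example}

\begin{example}\label{ex:sys}
Condition (A3) cannot be dropped. If $\A=\{j=\xi,\ |\xi|\ge1\}$ and the data vanish, then $u$ solves the heat equation. Hence $u=0$, which violates \eqref{incl}.

For systems, (A3) and (A4) are not sufficient. For two unknowns $u_1,u_2$, consider the closed $2$-coercive set
\[
\A=\{j_1=\xi_1,\ |\xi_1|\ge1,\ |j_2-\xi_2|=4\}.
\]
For every $X$ there is $Y\in\A$ with $|z_X-z_Y|\le1$ and $|w_X-w_Y|\ge2$. Thus $\A^\circ=\emptyset$ and (A3) holds. For zero data, however, the first equation forces $u_1=0$, so there is no solution.
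\end{example}

\section{Solvability for piecewise constant maximal monotone graphs}\label{a:mon}

We use three classical facts about operators from a reflexive space to its dual; see \cite[Chapter 32]{Ze}.
\begin{itemize}
\item The time derivative with zero initial value, associated with a Gelfand triple, is maximal monotone.
\item The sum of two maximal monotone operators is maximal monotone if one of them is defined everywhere.
\item A maximal monotone operator whose inverse maps bounded sets to bounded sets is onto.
\end{itemize}

\begin{lemma}\label{mono}
Statement \eqref{solve} holds. So do its analogues for the steady problem and for the unsteady Stokes problem.
\end{lemma}

\begin{proof}
For $u\in\mathcal V:=L^p(0,T;V_p)$, let $\mathcal Nu$ be the set of functionals $\varphi\mapsto\int_Qj\cdot\nabla\varphi$, where $j$ is measurable and $(j,\nabla u)\in M_i$ a.e. in $E_i$. This set is convex. It is nonempty, as the selection of least norm shows. The operator $\mathcal N$ is monotone, and it is bounded because $|j|\le C(1+|\xi|^{p-1})$ on $\cC$.

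If $u_k\to u$ strongly and the corresponding fluxes converge weakly, we can pass to the limit in $\int_E(j_k-j_Y)\cdot(\nabla u_k-\xi_Y)\ge0$ for $E\subset E_i$ and $Y\in M_i$. Hence the graph of $\mathcal N$ is strongly-weakly sequentially closed. The second half of the proof of Lemma \ref{fibres} now shows that $\mathcal N$ is maximal monotone.

The set $\{u\in\mathcal V;\ \partial_tu\in\mathcal V^*,\ u(0)=u_0\}$ is nonempty, since it contains the $p$-Laplace flow starting from $u_0$. The operator $\partial_t$ with this domain is a translate of the one with zero initial value, so it is maximal monotone. Hence $\partial_t+\mathcal N$ is maximal monotone. By the energy equality, coercivity and Gronwall's lemma, its inverse maps bounded sets to bounded sets. It is therefore onto.

In the steady case, omit $\partial_t$, translate by $u_D$, and use Poincar\'e's inequality. For the Stokes problem, use the solenoidal spaces, the symmetric gradient, the $p$-Stokes flow and Korn's inequality.
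\end{proof}

\end{document}
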